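\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
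\DeclareMathOperator{\Tor}{Tor}

\title[A short proof of virtual Riemann--Roch]{A Short Proof of Virtual Riemann--Roch for Almost Perfect Obstruction Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Savvas's equivariant virtual Riemann--Roch theorem for almost perfect obstruction theories, under slightly weaker hypotheses. Over an affine base, the obstruction cone and the ordinary normal cone become isomorphic after adding vector bundles. Chow's lemma and Jouanolou's device reduce the general case to this observation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space with a perfect obstruction theory carries a virtual fundamental cycle \cite{LiTian,BF} and a virtual structure sheaf \cite{BF,Lee}. Both arise by intersecting a cone $C_1$ in a vector bundle $E_1$ with the zero section. They are related by the virtual Riemann--Roch theorem of Fantechi--G\"ottsche \cite{FG} and Ciocan-Fontanine--Kapranov \cite{CFK}, whose equivariant form is due to Ravi--Sreedhar \cite{RS}.

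An almost perfect obstruction theory, in the sense of Kiem--Savvas \cite{KS}, provides perfect obstruction theories only locally. Their obstruction sheaves glue to a coherent sheaf $\Ob$, inside which both virtual classes can still be constructed \cite{CL,KS}. Savvas \cite{Sav} extended the Riemann--Roch theorem to this setting. We give a short proof of his main theorem, in the following form.

\begin{thm*}
Let $G$ be a linear algebraic group. Let $f\colon X\to Y$ be an equivariant morphism of algebraic spaces with $G$-action, where $Y$ is smooth of pure dimension, and suppose that $f$ has a $G$-equivariant almost perfect obstruction theory.
\begin{enumerate}
\item The virtual structure sheaf and the virtual fundamental cycle have natural lifts $[\sO_X\virt]\in K_0^G(X)$ and $[X]\virt\in A_*^G(X)$.
\item Suppose that $X$ has an equivariant closed embedding into a smooth algebraic space $M$ with $G$-action. Let $d\colon E_0\to E_1$ be a map of equivariant vector bundles on $X$ such that, equivariantly,
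\begin{equation}\label{presentation}
\coker d\cong\Ob,\qquad \coker d^\vee\cong\Omega_{X/Y}.
\end{equation}
Put $T_{X/Y}\virt=[E_0]-[E_1]+[f^*T_Y]-[\fg]$, where $\fg$ is the adjoint representation. Then
\[
\tau_X^G([\sO_X\virt])=\td^G(T_{X/Y}\virt)\cap[X]\virt .
\]
\end{enumerate}
\end{thm*}

The theorem in \cite{Sav} also requires the surjection $E_0^\vee\to\Omega_{X/Y}$ to lift to the truncated cotangent complex. We do not need this. The covariance and module properties of $\tau^G$ \cite[Theorem 3.1(b),(c)]{EGRR} give the usual consequence.

\begin{cor*}
In the situation of \textup{(2)}, if $f$ is proper and $\xi\in K^0_G(X)$, then
\[
\tau_Y^G\big(f_*(\xi\otimes[\sO_X\virt])\big)=f_*\big(\ch^G(\xi)\td^G(T_{X/Y}\virt)\cap[X]\virt\big).
\]
\end{cor*}

Here is the idea, for trivial $G$. As in \cite{FG}, the point is to show that
\[
\tau(\sO_{C_1})=\td(E_0+f^*T_Y)\cap[C_1].
\]
The normal cone $C$ of $X$ in $M\times Y$ inherits an identity of this kind from the smooth space $M\times Y$. If $X$ is affine, then $C\times_XE_0$ is a vector bundle over $C_1$ with the same Todd class as $T_M$, and so the identity passes from $C$ to $C_1$. In general we run the same argument after pulling back to a smooth affine variety over $M$, chosen so that the pullback is injective on Chow groups.

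In \cite{Sav}, part (1) rests on an equivariant $K$-theory of sheaf stacks and on the \'etale slice theorem of \cite{AHR}. Part (2) is reduced there to \cite[Proposition 3.1]{FG} by means of local minimal models of the obstruction theories and a gluing of embeddings of cones. We use none of these. Besides the definitions, we need only classical intersection theory and Riemann--Roch, Chow's lemma, resolution of singularities and Jouanolou's device. There is also a reason other than brevity to avoid the gluing, explained in Remark~\ref{no gluing}.

Several ideas are borrowed. Lemma~\ref{defect} is the deformation argument of \cite{CFK,FG}, which goes back to Verdier's specialization theorem. The map $\pi$ of Lemma~\ref{schanuel} appears, for a perfect obstruction theory, in Siebert's exact sequence of cones \cite{Sie} (see also \cite{Tho}), and we analyze it in the manner of Schanuel's lemma. Jouanolou's device has been used to construct global obstruction theories in \cite{KLT,BKLT}. The reduction to the trivial group follows \cite{RS,Sav}.

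\subsection*{Layout of the paper}
In \S\ref{background} we recall the Riemann--Roch transformation and prove two general lemmas. In \S\ref{apot} we recall the virtual classes and prove part (1) of the theorem. Part (2) is proved in \S\ref{main}.

\subsection*{Notation and conventions}
As in \cite{Sav}, groups are linear, schemes and algebraic spaces are separated and of finite type over $\mathbb C$, and Chow groups and $K$-groups have rational coefficients. We write $K_0$ for coherent sheaves and $K^0$ for vector bundles. The group $A_*^G$ is the product of the equivariant Chow groups. We use the intersection theory of \cite{Ful} on algebraic spaces, for which see \cite{EGIT,Kre}. Base change to $S$ is indicated by a subscript $S$, and pullbacks of vector bundles are often left implicit. References to \cite{Sav} follow the arXiv numbering.

\section{Background on Riemann--Roch and Specialization}\label{background}

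\subsection{The Riemann--Roch transformation}
Every algebraic space $B$ has a homomorphism $\tau\colon K_0(B)\to A_*(B)$ with the following properties; see \cite[Theorem 18.3]{Ful}, \cite{Gil} and \cite[\S3]{EGRR}. It commutes with proper pushforward. If $B$ is smooth, then $\tau(\sO_B)=\td(T_B)\cap[B]$. Finally,
\begin{equation}\label{pullback}
\tau(h^*\alpha)=\td(T_h)\cap h^*\tau(\alpha)
\end{equation}
if $h$ is a smooth affine morphism, the zero section of a vector bundle, or the inclusion of a principal Cartier divisor. In the last two cases $T_h$ is minus the normal bundle.

Now let $G$ act on $X$. Consider invariant open subsets $U$ of representations $V$ such that $G$ acts freely on $U$, and put $X_U=(X\times U)/G$. An equivariant object on $X$ induces an object on $X_U$, which we also mark with a subscript $U$. By \cite{EGIT}, an element of $A_*^G(X)$ amounts to a system of classes in the groups $A_*(X_U)$, compatible with pullback along the maps
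\begin{equation}\label{transition}
X_{U\times U'}\subset X_{U\times V'}\longrightarrow X_U .
\end{equation}
Each of these is an open embedding followed by a vector bundle projection. Edidin and Graham \cite{EGRR} define $\tau_X^G(\alpha)$ to be the system
\begin{equation}\label{tauG}
\td(V_U)^{-1}\cap\tau(\alpha_U)\in A_*(X_U).
\end{equation}

\subsection{The Riemann--Roch defect}
For $B$ of pure dimension and $\xi\in K^0(B)$, put
\[
\delta(B,\xi)=\td(\xi)^{-1}\cap\tau(\sO_B)-[B]\in A_*(B).
\]
Thus $\delta(B,T_B)=0$ when $B$ is smooth.

\begin{lem}\label{defect}
\begin{enumerate}
\item If $h\colon B'\to B$ is smooth and affine of constant relative dimension, then $h^*\delta(B,\xi)=\delta(B',\xi+T_h)$.
\item If $Z\subset B$ is closed and $\sigma\colon A_*(B)\to A_*(C_{Z/B})$ is specialization to the normal cone, then $\sigma\,\delta(B,\xi)=\delta(C_{Z/B},\xi)$.
\end{enumerate}
\end{lem}

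\begin{proof}
Part (1) is immediate from \eqref{pullback}. For (2), let $\mathcal B\to B\times\mathbb A^1$ be the deformation to the normal cone. It has pure dimension, and $i\colon C_{Z/B}\to\mathcal B$ is a principal Cartier divisor with complement $B\times\Gm$. By \cite[\S5.2]{Ful}, we have $\sigma(\alpha)=i^*\beta$ for any $\beta\in A_*(\mathcal B)$ that restricts to $\alpha\times[\Gm]$. The class $\beta=\delta(\mathcal B,\xi)$ restricts to $\delta(B,\xi)\times[\Gm]$ by (1), and $i^*\beta=\delta(C_{Z/B},\xi)$ by \eqref{pullback}.
\end{proof}

\subsection{Making the ambient space affine}\label{affine section}
Let $M$ be a smooth connected algebraic space. By Chow's lemma \cite[Theorem IV.3.1]{Knu} and resolution of singularities \cite{Hir}, there is a proper birational morphism $p\colon\widetilde M\to M$ from a smooth quasi-projective variety. By Jouanolou \cite[Lemme 1.5]{Jou}, there is a torsor $h\colon M'\to\widetilde M$ under a vector bundle such that $M'$ is affine.

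For an algebraic space $B$ over $M$, put
\[
B'=B\times_MM'\subset B\times M',\qquad D(B)=C_{B'/B\times M'} .
\]
The subspace $B'$ is the preimage of the diagonal $\Delta$ of $M$. Hence $D(B)$ is a closed subcone of $B'\times_MT_M$.

\begin{lem}\label{injective}
The map $A_*(B)\to A_*(D(B))$, $\alpha\mapsto\sigma(\alpha\times[M'])$, is injective.
\end{lem}

\begin{proof}
Let $\alpha$ be in the kernel. The refined Gysin map $\Delta^!$ factors through $\sigma$ by definition, and it commutes with flat pullback and proper pushforward \cite[Theorem 6.2]{Ful}. Therefore
\[
h^*\Delta^!(\alpha\times[\widetilde M])=\Delta^!(\alpha\times[M'])=0 .
\]
Pullback to a torsor under a vector bundle is bijective on Chow groups \cite[Corollary 2.5.7]{Kre}, so $\Delta^!(\alpha\times[\widetilde M])=0$. Since $p_*[\widetilde M]=[M]$, we get
\[
\alpha=\Delta^!(\alpha\times[M])=p_*\Delta^!(\alpha\times[\widetilde M])=0.\qedhere
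\]
\end{proof}

\section{Almost Perfect Obstruction Theories and Their Virtual Classes}\label{apot}

\subsection{Definitions}
Let $f\colon X\to Y$ be a morphism of algebraic spaces, with $Y$ smooth of pure dimension.

\begin{defi}[\cite{KS,Sav}]
An \emph{almost perfect obstruction theory} for $f$ is given by perfect obstruction theories $\phi_\alpha\colon E_\alpha\to\mathbb L_{X_\alpha/Y}$ on an \'etale cover $\{X_\alpha\}$ of $X$, together with a descent datum that glues the sheaves $h^1(E_\alpha^\vee)$ to a sheaf $\Ob$. \'Etale locally on overlaps, the descent datum must come from isomorphisms of obstruction theories. The theory is \emph{$G$-equivariant} if all the covers, complexes and maps involved are.
\end{defi}

We view $\Ob$ as the functor $S\mapsto\Gamma(S,\Ob_S)$ on schemes over $X$. Let $\fc\subset\fn$ be the sheaves of isomorphism classes of the intrinsic normal cone and the intrinsic normal sheaf of $f$. The closed embeddings of \cite{BF} attached to the $\phi_\alpha$ induce linear injections $\fn|_{X_\alpha}\to\Ob|_{X_\alpha}$, and by definition these agree on overlaps. We obtain inclusions
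\[
\fc\subset\fn\subset\Ob ,
\]
as in \cite[Theorem 3.4]{KS}. They are all that we use of the obstruction theory.

A \emph{chart} over $S\to X$ is a surjection $E\to\Ob_S$ from a vector bundle. The preimage $C_E\subset E$ of $\fc$ is closed. Put
\[
\hH_i(E)=\Tor_i^{\sO_E}(\sO_{C_E},\sO_S),
\]
where $S\subset E$ is the zero section. For $S$ \'etale over $X$ these sheaves glue to coherent sheaves $\hH_i$ on $X$, as we show again below. The \emph{virtual structure sheaf} \cite{KS} is $[\sO_X\virt]=\sum_i(-1)^i[\hH_i]$.

The \emph{virtual fundamental cycle} \cite{CL} is a sum over the irreducible components $A$ of $\fc$, counted with their multiplicities. Choose a quasi-projective variety $Z$, a proper generically finite map $g$ from $Z$ onto the image of $A$ in $X$, and a chart $E$ over $Z$. Let $A_E\subset E$ be the closure of the preimage of $A$ over the generic point of $Z$. Then $A$ contributes $(\deg g)^{-1}g_*0_E^![A_E]$, which is independent of the choices.

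If there is a chart $E$ over $X$ itself, these definitions become
\begin{equation}\label{global chart}
[\sO_X\virt]=0_E^![\sO_{C_E}],\qquad [X]\virt=0_E^![C_E].
\end{equation}

\subsection{Equivariance}
The following is part (1) of the theorem.

\begin{prop}\label{equivariance}
For a $G$-equivariant almost perfect obstruction theory, the sheaves $\hH_i$ are canonically $G$-equivariant. Each $X_U\to Y_U$ inherits an almost perfect obstruction theory, and the classes $[X_U]\virt$ define an element of $A_*^G(X)$.
\end{prop}

\begin{proof}
Let $r\colon E'\to E$ be a map of charts over $S$, that is, a linear map over $\Ob_S$. Then $r^{-1}(C_E)=C_{E'}$, so we get a map $r^*\colon\hH_i(E)\to\hH_i(E')$, functorial in $r$. If $r$ is surjective, it is flat, and $r^*$ is an isomorphism.

We claim that $r^*$ does not depend on $r$. Working locally, choose a presentation $E''\xrightarrow{u}E\to\Ob_S\to0$ with $E''$ a vector bundle. The two surjective maps of charts
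\[
q_0,q_1\colon E\oplus E''\to E,\qquad q_0(e,x)=e,\quad q_1(e,x)=e+u(x),
\]
have a common section, so $q_0^*=q_1^*$. Any two maps of charts $E'\to E$ are locally of the form $q_0v$ and $q_1v$ for a single map $v$. This proves the claim.

Maps between any two charts exist locally, in both directions. So the sheaves $\hH_i(E)$ are canonically and transitively identified, and they glue to a sheaf $\hH_i$. This construction is functorial for isomorphisms of pairs $(\Ob,\fc)$ and commutes with flat pullback.

Let $\mu,\mathrm{pr}\colon G\times X\to X$ be the action and the projection. The linearization $\mu^*\Ob\cong\mathrm{pr}^*\Ob$ matches the two pullbacks of $\fc$. It therefore induces $\mu^*\hH_i\cong\mathrm{pr}^*\hH_i$, and the cocycle condition follows from functoriality.

Pulling the obstruction theory back to $X\times U\to Y\times U$ and descending gives a theory for $X_U\to Y_U$, with associated pair $(\Ob_U,\fc_U)$. These pairs are compatible with pullback along \eqref{transition}. The data $(Z,E,A_E)$ pull back along open embeddings and vector bundle projections to data of the same kind. Hence the classes $[X_U]\virt$ are compatible as well.
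\end{proof}

If $E$ is an equivariant chart over a flat equivariant $S\to X$, then the linearization of $(\hH_i)_S=\hH_i(E)$ is the one induced by that of $E$. The linearization in \cite[Theorem 3.12]{Sav} is obtained by descent from such a chart, and the equivariant cycle there is also defined through the spaces $X_U$. So our equivariant classes are those of \cite{Sav}.

\section{The Virtual Riemann--Roch Formula}\label{main}

\subsection{The non-equivariant case}
Let $f\colon X\to Y$ have an almost perfect obstruction theory, let $X\subset M$ be a closed embedding into a smooth algebraic space, and let $d\colon E_0\to E_1$ satisfy \eqref{presentation}. Then $E_1$ is a chart over $X$, and we write $C_1=C_{E_1}$.

\begin{thm}\label{nonequivariant}
We have $\delta(C_1,E_0+T_Y)=0$ on each connected component of $C_1$, and
\[
\tau([\sO_X\virt])=\td(E_0-E_1+T_Y)\cap[X]\virt .
\]
\end{thm}

We may assume that $X$ and $M$ are connected. We first fix notation and compare two cones. Let $F$ be the conormal sheaf of $X$ in $M\times Y$, and put
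\[
C=C_{X/M\times Y}\subset N=\Spec\Sym F,\qquad T=T_M|_X,\qquad P=C\times_XE_0 .
\]
The conormal sequence $F\to T^\vee\to\Omega_{X/Y}\to0$ gives a linear map $\partial\colon T\to N$. By \cite{BF}, translation by $\partial T$ preserves $C$, and $\fc$ and $\fn$ are the quotient sheaves $C/T$ and $N/T$. Let $j$ be the composite $N\to\fn\subset\Ob$.

Coherent sheaves on affine schemes have no higher cohomology. So for every affine scheme $S$ over $X$, the sequences
\begin{equation}\label{exact}
T(S)\xrightarrow{\ \partial\ }N(S)\xrightarrow{\ j\ }\Ob(S),\qquad
E_0(S)\xrightarrow{\ d\ }E_1(S)\to\Ob(S)\to0
\end{equation}
are exact, and
\begin{equation}\label{cones}
\fc(S)=j(C(S)),\qquad C(S)=j^{-1}(\fc(S)).
\end{equation}

The map $j$ is a section of $\Sym F\otimes\Ob$. Being linear, it is a section of $F\otimes\Ob$. A \emph{lift} of $j$ over $S$ is a section $a$ of $(F\otimes E_1)_S$ that maps to $j$, or equivalently a linear map $a\colon N_S\to(E_1)_S$ over $\Ob_S$. The sequence
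\[
F\otimes E_0\to F\otimes E_1\to F\otimes\Ob\to0
\]
stays exact after any base change. Hence lifts exist over every affine $S$. Moreover, \emph{a lift over a closed subscheme of an affine $S$ extends to a lift over $S$}. Indeed, it differs from the restriction of any lift over $S$ by the image of a section of $F\otimes E_0$, and that section extends.

\begin{lem}\label{schanuel}
Let $a$ be a lift of $j$ over an affine scheme $S$, and let $R$ be the kernel of
\[
\pi\colon(N\times_XE_0)_S\to(E_1)_S,\qquad \pi(n,e)=a(n)+d(e).
\]
\begin{enumerate}
\item $R$ is a vector bundle on $S$. The map $\pi$ restricts to a map $P_S\to(C_1)_S$, which is isomorphic to the projection $(C_1)_S\times_SR\to(C_1)_S$.
\item $R$ and $T$ have the same rank, and $\td(R)$ and $\td(T)$ act in the same way on the Chow groups of any scheme over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $S$ and drop the subscript, so all the cones are affine schemes.

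(1) The image of $\pi(n,e)$ in $\Ob$ is $j(n)$. Hence $\pi^{-1}(C_1)=P$ by \eqref{cones}. By \eqref{cones} and \eqref{exact}, every point of $C_1$ with values in an affine scheme has the form $a(n)+d(e)$. Applied to the identity of $C_1$, this gives a section $s$ of $\pi\colon P\to C_1$. Subtracting $s(0)$, we may assume that $s(0)=0$. Then
\[
P\longrightarrow C_1\times_SR,\qquad z\longmapsto\big(\pi(z),\,z-s(\pi(z))\big)
\]
is an isomorphism, and its second component is a retraction of $P$ onto $R$.

For $(n,e)\in R$ we have $j(n)=0$. Since $R$ is affine, \eqref{exact} shows that the inclusion $R\to P$ factors through $\partial\times\id\colon T\times_SE_0\to P$. Thus $R$ is a retract of $T\times_SE_0$, and so it is smooth over $S$ by the infinitesimal lifting criterion. As the kernel of a linear map, $R$ is $\Spec\Sym$ of the conormal sheaf of its zero section. Smoothness makes this sheaf locally free.

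(2) By Chow's lemma and resolution of singularities, Chow groups are spanned by proper pushforwards of fundamental classes of smooth quasi-projective varieties. It therefore suffices to show that $[R_Z]=[T_Z]$ in $K^0(Z)=K_0(Z)$ for every such variety $Z$ over $S$.

Pass to coherent sheaves of sections on $Z$. The projection $R_Z\to N_Z$ has kernel $\ker d_Z$, and by \eqref{exact} its image is $\ker j_Z=\im\partial_Z$. Hence
\[
[R_Z]=[\ker d_Z]+[\im\partial_Z],\qquad [T_Z]=[\ker\partial_Z]+[\im\partial_Z].
\]
Both $d_Z$ and $\partial_Z$ are duals of maps with cokernel $(\Omega_{X/Y})_Z$. So both kernels are isomorphic to the dual of that sheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonequivariant}]
The cone $C$ has pure dimension $\dim M+\dim Y$. Lemma~\ref{schanuel}, applied to an affine \'etale cover of $X$, shows that $C_1$ has pure dimension $\rk E_0+\dim Y$.

Put $\xi=E_0+T_Y$. Starting from $\delta(M\times Y,T_M+T_Y)=0$, specialize to $C$ and pull back to $P$. Lemma~\ref{defect} gives
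\begin{equation}\label{P vanishes}
\delta(P,\xi+T)=0 .
\end{equation}

We transfer this to $C_1$ using the variety $M'$ of \S\ref{affine section}. The scheme $X'=X\times_MM'$ is closed in $M'$, hence affine. Choose a lift $a$ over $X'$. By Lemma~\ref{schanuel}, it gives a map $\pi\colon P'\to C_1'$ that identifies $P'$ with the pullback to $C_1'$ of a vector bundle $R$. We claim that
\begin{equation}\label{same cone}
D(P)=(\pi\times\id)^{-1}\big(D(C_1)\big)\quad\text{inside }P'\times_MT_M .
\end{equation}
This is an equality of closed subschemes, so we may check it over an affine scheme $W$ that is \'etale over $X\times M'$. The lift $a$ extends from the preimage of $X'$ in $W$ to all of $W$. By Lemma~\ref{schanuel}, the map $\pi$ then extends to a flat $W$-morphism $P_W\to(C_1)_W$. Normal cones commute with flat base change, which proves \eqref{same cone}.

Consequently the map $\rho\colon D(P)\to D(C_1)$ is a base change of $\pi$, so it is the projection of the vector bundle $R$ over $D(C_1)$. Using in turn Lemma~\ref{defect}, Lemma~\ref{schanuel}(2), Lemma~\ref{defect} again and \eqref{P vanishes}, we find
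\begin{align*}
\rho^*\sigma\big(\delta(C_1,\xi)\times[M']\big)
&=\delta\big(D(P),\,\xi+T_{M'}+R\big)\\
&=\delta\big(D(P),\,\xi+T_{M'}+T\big)\\
&=\sigma\big(\delta(P,\xi+T)\times[M']\big)=0 .
\end{align*}
Since $\rho^*$ is bijective, Lemma~\ref{injective} gives $\delta(C_1,\xi)=0$.

Pushing forward to $E_1$, we get $\tau([\sO_{C_1}])=\td(\xi)\cap[C_1]$ in $A_*(E_1)$. By \eqref{global chart} and \eqref{pullback},
\[
\tau([\sO_X\virt])=\td(-E_1)\cap0_{E_1}^!\tau([\sO_{C_1}])=\td(\xi-E_1)\cap[X]\virt .\qedhere
\]
\end{proof}

\begin{rmk}\label{no gluing}
A lift of $j$ need not exist over $X$ itself. Let $Y$ be a point and let $X\subset M=\mathbb P^2$ be an integral quartic whose only singularities are two nodes $x_1,x_2$. Take the obstruction theory $\id\colon\mathbb L_X\to\mathbb L_X$ on $X\setminus\{x_2\}$, and $2\cdot\id$ on $X\setminus\{x_1\}$. The obstruction sheaves vanish on the overlap, so this is an almost perfect obstruction theory, with
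\[
\Ob=\coker\partial=N|_{x_1}\oplus N|_{x_2}.
\]
The choice $d=\partial\colon T\to N$ satisfies \eqref{presentation}, as well as the additional hypothesis of \cite{Sav}. A lift of $j$ over $X$ would be an endomorphism of the line bundle $N$, hence a constant, with value $1$ at $x_1$ and $2$ at $x_2$. This is impossible.

In this example the local embeddings $\iota_\alpha$ that are glued in the proof of \cite[Theorem 5.6]{Sav} are local lifts of $j$. So, for the given identification $\coker d\cong\Ob$, they do not glue. The statement of that theorem for smooth schemes $Y$ is unaffected, by Theorem~\ref{nonequivariant}.
\end{rmk}

\subsection{The equivariant case}

\begin{proof}[Proof of part \textup{(2)} of the theorem]
Fix $U\subset V$ as in \S\ref{background}. The morphism $X_U\to Y_U$, the embedding $X_U\subset M_U$ and the map $d_U$ satisfy the hypotheses of Theorem~\ref{nonequivariant}, because $\Omega_{X_U/Y_U}=(\Omega_{X/Y})_U$. Since $E_1$ is an equivariant chart, flat base change gives $[\sO_X\virt]_U=[\sO_{X_U}\virt]$. The tangent sequence of the $G$-torsor $Y\times U\to Y_U$ gives
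\[
[T_{Y_U}]=[(T_Y)_U]+[V_U]-[\fg_U].
\]
Theorem~\ref{nonequivariant} therefore reads
\[
\td(V_U)^{-1}\cap\tau\big([\sO_X\virt]_U\big)=\td\big((T_{X/Y}\virt)_U\big)\cap[X_U]\virt .
\]
As $U$ varies, the left side defines $\tau_X^G([\sO_X\virt])$ by \eqref{tauG}. The right side defines $\td^G(T_{X/Y}\virt)\cap[X]\virt$ by Proposition~\ref{equivariance}.
\end{proof}

\end{document}
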